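\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{H}

\title[Pure descent of dense $F$-pure type]{Pure descent of dense $F$-pure type via the Artin--Rees lemma}
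\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamaguchi used ultraproducts to prove that dense sharp $F$-pure type descends to normal $\Q$-Gorenstein pure subrings. We give a short proof by ordinary reduction modulo $p$. The Artin--Rees lemma yields one ideal and one element in characteristic zero that detect the Frobenius splittings of all general reductions of the subring.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism of rings $R\to S$ is called \emph{pure} if it remains injective after tensoring with any $R$-module. The motivating example is the inclusion of the ring of invariants of a linearly reductive group. For rings essentially of finite type over $\C$, several classes of singularities are known to pass from $S$ to $R$:
\begin{enumerate}
\item rational singularities, by Boutot \cite{Bou};
\item singularities of klt type, by Zhuang \cite{Zhu}, following Schoutens \cite{Sch} in the $\Q$-Gorenstein case and Braun, Greb, Langlois and Moraga \cite{BGLM} for reductive quotients;
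\item Du Bois singularities, by Godfrey and Murayama \cite{GM}.
\end{enumerate}
Zhuang asked whether log canonical singularities belong on this list. Their expected counterpart under reduction modulo $p$ is dense $F$-pure type (see \cite{HW}), and for this class Yamaguchi proved the following.

\begin{thm}[{\cite[Theorem 1.1]{Yam}}]\label{main}
Let $R$ and $S$ be reduced local rings essentially of finite type over $\C$, with $R$ normal and $\Q$-Gorenstein, and let $R\to S$ be a pure local homomorphism of $\C$-algebras. Let $\ba\subseteq R$ be a nonzero ideal and $t>0$ a real number. If $(S,(\ba S)^t)$ is of dense sharply $F$-pure type, then so is $(R,\ba^t)$.
\end{thm}

The difficulty is that the reductions of $R\to S$ may fail to be pure for every $p$ \cite{HJPS}. Yamaguchi's proof, the only one we know of, introduces ultra-$F$-purity for a suitably chosen ultrafilter and shows that it descends. To get back to dense $F$-pure type, it passes to a canonical cover and compares the local cohomology of an ultraproduct with the ultraproduct of the local cohomologies. That comparison rests on Kawasaki's $\operatorname{p}$-standard sequences and a variant of the Nagel--Schenzel isomorphism.

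The purpose of this paper is to prove Theorem \ref{main} without any of these tools. We deduce it from a statement about $R$ alone. Below, $R_\mu$ is a reduction of $R$ to characteristic $p$, and $fF^e$ is the map $y\mapsto fy^{p^e}$.

\begin{thm}\label{criterion}
Let $R$ be a normal $\Q$-Gorenstein local ring essentially of finite type over $\C$. There are an ideal $J\subseteq R$ and an element $u\in R\setminus J$ such that, for general $\mu$, every $q=p^e$ and every $f\in R_\mu$,
\[
fF^e\colon R_\mu\to F^e_*R_\mu\ \text{ is pure}\quad\Longleftrightarrow\quad fu^q\notin (JR_\mu)^{[q]}.
\]
\end{thm}

Purity of $R\to S$ is then needed only once, to see that $u\notin JS$. Unlike purity itself, this single condition survives reduction modulo $p$, and Theorem \ref{main} follows in a few lines.

Several ideas come from earlier work. The use of the socle of the top local cohomology, together with a vanishing bound independent of $p$, follows \cite[Propositions 3.9 and 4.13]{Yam}. For Cohen--Macaulay rings of one fixed characteristic, criteria like Theorem \ref{criterion} grew out of the work of Williams \cite{Wil} and MacCrimmon \cite{Mac}; see \cite{AE}, \cite{PT} and \cite{AP}. From there we take the device of choosing parameters that multiply a canonical ideal into principal ideals, and Proposition \ref{bound} is a local cohomology bound in the sense of \cite{AP}. Lifting approximate homomorphisms by the Artin--Rees lemma is classical (see \cite{Gur}), and so is reducing a single non-containment modulo $p$ \cite{HR}. Our contribution is to combine these so that $J$ and $u$ are independent of $p$, with no Cohen--Macaulay hypothesis.

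Two recent papers meet the same difficulty when $S$ is of klt type. Takagi and Yamaguchi \cite{TY} compare the $F$-pure thresholds of the reductions of $R$ and $S$ by ultraproducts. Ajit and Apsley \cite{AA} reprove Zhuang's theorem by reduction modulo $p$, applying purity only to one finitely generated $R$-submodule of $S$.

Section 2 collects standard facts on $F$-purity and on reduction modulo $p$. Section 3 derives a uniform bound for local cohomology from the Artin--Rees lemma, and Section 4 proves the two theorems. We do not treat the results of \cite{Yam} on $F$-injectivity.

\begin{notation}
Rings are commutative and Noetherian. In characteristic $p>0$ we write $q=p^e$. Given elements $x_1,\dots,x_d$ of a ring, we put
\[
x=x_1\cdots x_d,\qquad I=(x_1,\dots,x_d),\qquad I^{[m]}=(x_1^m,\dots,x_d^m).
\]
For a module $M$ we have $\HH^d_I(M)=\varinjlim_m M/I^{[m]}M$, with transition maps given by multiplication by $x$. The class of $z\in M$ at level $m$ is denoted by $[z/x^m]$. For a nonzero reflexive ideal $\omega$ of a normal domain, $\omega^{-1}$ is the inverse fractional ideal and $\omega^{(i)}$ is the reflexive hull of $\omega^i$. A \emph{canonical ideal} is an ideal isomorphic to the canonical module.
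\end{notation}

\section{Preliminaries}

\subsection{$F$-pure singularities}
Let $(T,\m)$ be a local ring of characteristic $p>0$. We write $F^e_*$ for restriction of scalars along the $e$-th power of Frobenius, and $J^{[q]}$ for the ideal generated by the $q$-th powers of the elements of an ideal $J$. For $f\in T$, let $fF^e\colon T\to F^e_*T$ be the $T$-linear map $y\mapsto F^e_*(fy^q)$.

\begin{defn}[\cite{Tak}, \cite{Schw}]
Let $\ba\subseteq T$ be an ideal contained in no minimal prime, and let $t>0$. The pair $(T,\ba^t)$ is \emph{sharply $F$-pure} if there are infinitely many $e$ such that $fF^e$ is pure for some $f\in\ba^{\lceil t(q-1)\rceil}$.
\end{defn}

\begin{lem}\label{purity}
Let $f\in T$.
\begin{enumerate}
\item If $fF^e$ is pure, $J\subseteq T$ is an ideal and $u\in T\setminus J$, then $fu^q\notin J^{[q]}$.
\item Suppose that $T$ is normal and essentially of finite type over a field. Let $\omega$ be a canonical ideal, $x_1,\dots,x_d$ a system of parameters, and $w\in\omega$ an element with $\m w\subseteq I\omega$. If $fF^e$ is not pure, then $[fw^q/x^q]=0$ in $\HH^d_I(\omega^{(q)})$.
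\end{enumerate}
\end{lem}

\begin{proof}
For (1), tensor $fF^e$ with $T/J$.

For (2), the module $E=\HH^d_I(\omega)$ is the injective hull of $T/\m$, by local duality and the equality $\Hom_T(\omega,\omega)=T$. A linear map $T\to M$ is pure if and only if $E\to E\otimes_TM$ is injective \cite[Lemma 2.1(e)]{HH95}. Hence $E\otimes fF^e$ has a nonzero kernel, which must contain the socle of $E$. As $[w/x]$ lies in the socle, $[w/x]\otimes F^e_*f=0$ in $E\otimes_TF^e_*T=\HH^d_I(\omega\otimes_TF^e_*T)$. Now apply the map on local cohomology induced by
\[
\omega\otimes_TF^e_*T\to F^e_*\omega^{(q)},\qquad y\otimes F^e_*h\mapsto F^e_*(hy^q).\qedhere
\]
\end{proof}

\subsection{Reduction modulo $p$}
Consider finitely many finitely generated $\C$-algebras, finitely generated modules over them, homomorphisms and elements. A \emph{model} consists of data of the same kind over a finitely generated $\Z$-subalgebra $A\subseteq\C$, marked by a subscript $A$, from which $-\otimes_A\C$ recovers the given data. For a maximal ideal $\mu$ of $A$, a subscript $\mu$ denotes the reduction $-\otimes_AA/\mu$. Elements keep their names after reduction, and so do ideals when no confusion can arise.

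A statement holds \emph{for general $\mu$} if it holds for all $\mu$ whenever $A$ is sufficiently large. Note that inverting a nonzero element is one way of enlarging $A$. We use the following standard facts; see also \cite[Chapter 2]{HH}.
\begin{enumerate}
\item[(R1)] (Generic freeness, \cite[Lemma 8.1]{HR}.) Let $B_A\to C_A$ be a homomorphism of finitely generated $A$-algebras, $M$ a finitely generated $C_A$-module and $M'\subseteq M$ a finitely generated $B_A$-submodule. Then $M/M'$ becomes $A$-free after inverting a nonzero element of $A$.
\item[(R2)] Consequently, for general $\mu$, a given injection of algebras stays injective, a given nonzero module stays nonzero, and the kernel, image and cokernel of a given map of modules commute with reduction. The same then holds for $\Hom$, colon ideals and reflexive hulls.
\item[(R3)] If $B$ is a domain, or a normal domain, then so is $B_\mu$ for general $\mu$ \cite[9.7.7 and 9.9.5]{EGA}.
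\end{enumerate}

Let $R=B_\p$, with $B$ finitely generated over $\C$. For general $\mu$ the ideal $\p_\mu$ is prime, and we put $R_\mu=(B_\mu)_{\p_\mu}$. Ideals of $R$ are reduced by way of ideals of $B$ that generate them. For an ideal $J\subseteq B$ and $u\in B$, the condition $u\notin JR$ means that $(J:_Bu)\subseteq\p$. So (R2) gives
\begin{equation}\label{noncontainment}
u\notin JR\quad\Longrightarrow\quad u\notin JR_\mu\ \text{ for general }\mu.
\end{equation}
A local homomorphism $R\to S$ of such rings comes from a homomorphism $B\to C$ of finitely generated algebras, where $S=C_\q$ and $\q$ contracts to $\p$. Applying (R2) to $B/\p\hookrightarrow C/\q$, we obtain a local homomorphism $R_\mu\to S_\mu$ for general $\mu$.

\begin{defn}
The pair $(R,\ba^t)$ is of \emph{dense sharply $F$-pure type} if the maximal ideals $\mu$ for which $(R_\mu,(\ba R_\mu)^t)$ is defined and sharply $F$-pure form a dense subset of $\Spec A$.
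\end{defn}

As usual, this does not depend on $B$ or on the model, because sharp $F$-purity is unaffected by finite extensions of the finite ground field (cf.\ \cite[Remark 2.5]{MS}). We are therefore free to enlarge $A$.

\section{The Artin--Rees lemma and local cohomology}

In this section we bound, independently of $\mu$, the level at which a vanishing local cohomology class becomes zero. The first step is to observe that one Artin--Rees number serves for all general reductions.

\begin{lem}\label{artin-rees}
Let $P$ be a finitely generated $\C$-algebra, $I\subseteq P$ an ideal, and $L\subseteq G$ finitely generated $P$-modules. There is an integer $k\ge0$ such that, for general $\mu$ and all $m\ge0$,
\[
L_\mu\cap I^{m+k}G_\mu\subseteq I^mL_\mu.
\]
\end{lem}

\begin{proof}
Fix a model with $L_A\subseteq G_A$. The Artin--Rees lemma over $P_A$ gives $k$ with $L_A\cap I^{m+k}G_A\subseteq I^mL_A$ for all $m$. By (R1), applied over $\gr_I(P_A)$, we may assume that $\gr_I(G_A/L_A)$ is $A$-free. Put $W=L_A+I^{m+k}G_A$. Then $G_A/W$ is an iterated extension of flat $A$-modules, hence flat, and so $W\cap\mu G_A=\mu W$ for all $m$ and $\mu$.

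Let $v\in L_A$ reduce to an element of $I^{m+k}G_\mu$. Then
\[
v\in I^{m+k}G_A+(W\cap\mu G_A)=I^{m+k}G_A+\mu L_A.
\]
Thus $v$ is congruent modulo $\mu L_A$ to an element of $L_A\cap I^{m+k}G_A\subseteq I^mL_A$, as required. Enlarging $A$ only extends the ground fields of the reductions, so the same $k$ continues to work.
\end{proof}

\begin{setting}\label{setting}
Let $B$ be a finitely generated $\C$-domain, $\p$ a prime of height $d\ge1$, and $R=B_\p$. Let $P=\C[x_1,\dots,x_n]\subseteq B$ be a polynomial subring over which $B$ is finite, such that $\p\cap P=I=(x_1,\dots,x_d)$.
\end{setting}

For general $\mu$, the extension $P_\mu\subseteq B_\mu$ is again a finite extension of domains, and $\p_\mu\cap P_\mu=IP_\mu$. Hence $x_1,\dots,x_d$ is a system of parameters of both $R$ and $R_\mu$.

\begin{prop}\label{bound}
In Setting \ref{setting}, let $N$ be a finitely generated $B$-module. For every sufficiently large integer $c$, the following holds for general $\mu$. If $M=N_\mu\otimes_{B_\mu}R_\mu$, $z\in M$ and $m\ge1$, then
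\[
[z/x^m]=0\ \text{ in }\HH^d_I(M)\quad\Longrightarrow\quad x^{(c-1)m}z\in I^{[cm]}M.
\]
\end{prop}

\begin{proof}
Choose a finite free presentation $G_1\xrightarrow{\theta}G_0\to N\to0$ over $P$, and let $L\subseteq G_1^*$ be the image of the transpose of $\theta$. Take $k$ as in Lemma \ref{artin-rees} for $L\subseteq G_1^*$, and let $c\ge d+k$.

Let $Q$ be the regular local ring obtained by localizing $P_\mu$ at $IP_\mu$. The assertion is an inclusion between two submodules of $M$ whose formation commutes with localization, and $R_\mu$ is a localization of $B_\mu\otimes_{P_\mu}Q$. It therefore suffices to prove it for $M=N_\mu\otimes_{P_\mu}Q$. From now on $G_0$, $G_1$, $\theta$ and $L$ denote the corresponding objects over $Q$. Since $cm\ge dm+k$, we have
\begin{equation}\label{bracket}
L\cap I^{[cm]}G_1^*\subseteq L\cap I^{dm+k}G_1^*\subseteq I^{dm}L\subseteq I^{[m]}L.
\end{equation}

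Suppose that $x^{(c-1)m}z\notin I^{[cm]}M$. The ring $Q/I^{[cm]}$ is Artinian Gorenstein, so it is the injective hull of its residue field. Hence there is a $Q$-linear map $\lambda\colon M\to Q/I^{[cm]}$ with $x^{(c-1)m}\lambda(z)\ne0$. In particular, $\lambda(z)$ is nonzero modulo $I^{[m]}$.

Lift $\lambda$ to a linear form $v\colon G_0\to Q$. Then $v\circ\theta\in L\cap I^{[cm]}G_1^*$, so by \eqref{bracket} we have $v\circ\theta=v'\circ\theta$ for some $v'\in I^{[m]}G_0^*$. The form $v-v'$ thus induces a map $\lambda'\colon M\to Q$ that agrees with $\lambda$ modulo $I^{[m]}$. Since $\lambda'(z)\notin I^{[m]}$ and $x_1,\dots,x_d$ is a regular sequence in $Q$, the class $[\lambda'(z)/x^m]\in\HH^d_I(Q)$ is nonzero. It is the image of $[z/x^m]$ under $\lambda'$, so $[z/x^m]\neq0$.
\end{proof}

\section{Descent of dense $F$-pure type}

We first choose parameters adapted to a canonical ideal, and then prove the two theorems. We use Noether normalization in the following form \cite[Chapter V, \S3.1, Theorem 1]{Bourbaki}. If $\bb_1\subseteq\bb_2$ are proper ideals of a finitely generated $\C$-domain $B$, then $B$ is finite over a polynomial subring $P=\C[x_1,\dots,x_n]$ with $\bb_i\cap P=(x_1,\dots,x_{h_i})$ for $i=1,2$. Comparing dimensions shows that $h_i$ is the height of $\bb_i$.

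\begin{lem}\label{parameters}
Let $R$ be a normal $\Q$-Gorenstein local ring of dimension $d\ge1$, essentially of finite type over $\C$. We can place $R$ in Setting \ref{setting} with $B$ normal, and choose a canonical ideal $\omega\subseteq B$ and an element $w\in\omega$, so that:
\begin{enumerate}
\item $\omega^{(r)}$ is principal for some $r\ge1$;
\item $x/x_j\in\omega\omega^{-1}$ for $j=1,\dots,d$;
\item $\p w\subseteq I\omega$, and $[w/x]\ne0$ in $\HH^d_I(\omega R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R=B_\p$ with $B$ a normal domain, and take a canonical ideal $\omega$. After inverting an element outside $\p$, we have (1). Since $B$ is normal, the ideal $\bb=\omega\omega^{-1}$ lies in no prime of height at most one. If $d=1$, we may therefore invert another element and assume that $\bb=B$. Apply Noether normalization to $\bb\cap\p\subseteq\p$. If $d\ge2$, then $x_1,x_2\in\bb$, and each $x/x_j$ is a multiple of $x_1$ or of $x_2$. So (2) holds in all cases.

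Choose a nonzero element $[w/x^s]$ in the socle of $\HH^d_I(\omega R)$. Passing to a representative with larger $s$, we may assume that $\p w\subseteq I^{[s]}\omega R$. Multiplying $w$ by an element of $B\setminus\p$, we may assume that $w\in\omega$ and $\p w\subseteq I^{[s]}\omega$. Finally, replace $x_1,\dots,x_d$ by their $s$-th powers. This preserves Setting \ref{setting} and (2), and gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $R$ is a field, take $J=0$ and $u=1$. Otherwise, choose the data of Lemma \ref{parameters}. Let $c$ satisfy Proposition \ref{bound} for each of the modules $\omega^{(0)},\dots,\omega^{(r-1)}$, and put
\[
J=I^{[c+1]}\omega,\qquad u=x^cw.
\]
Since $[u/x^{c+1}]=[w/x]\ne0$, we have $u\notin JR$. The implication from left to right now follows from \eqref{noncontainment} and Lemma \ref{purity}(1).

For the converse, recall that $\omega\cong\Hom_P(B,P)$. By (R2) and (R3), for general $\mu$ the ring $B_\mu$ is a normal domain, $\omega_\mu\cong\Hom_{P_\mu}(B_\mu,P_\mu)$ is a canonical ideal, and $(\omega^{(i)})_\mu=(\omega_\mu)^{(i)}$ for $0\le i\le r$. Moreover, conditions (1) and (2) of Lemma \ref{parameters} and the inclusion $\p w\subseteq I\omega$ hold in $B_\mu$. Fix such a $\mu$. For the rest of the proof, $\omega$, $I$ and $J$ denote the corresponding ideals of $R_\mu$.

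Suppose that $fF^e$ is not pure. By Lemma \ref{purity}(2), $[fw^q/x^q]=0$ in $\HH^d_I(\omega^{(q)})$. As $\omega^{(r)}$ is principal, $\omega^{(q)}\cong\omega^{(i)}$ for some $0\le i<r$. So Proposition \ref{bound} applies with $m=q$ and gives
\[
x^{(c-1)q}fw^q\in I^{[cq]}\omega^{(q)}.
\]
Multiplying by $x^q$, we obtain
\begin{equation}\label{sum}
fu^q\in\sum_{j=1}^d x_j^{(c+1)q}\,(x/x_j)^q\,\omega^{(q)}.
\end{equation}
For each $j$, write $x/x_j=\sum_l a_lb_l$ with $a_l\in\omega$ and $b_l\in\omega^{-1}$. We have $b_l^q\omega^{(q)}\subseteq R_\mu$, as one checks at primes of height one. Hence
\[
(x/x_j)^q\omega^{(q)}\subseteq\sum_l a_l^q\,b_l^q\,\omega^{(q)}\subseteq\omega^{[q]}.
\]
Together with \eqref{sum}, this shows that $fu^q\in I^{[(c+1)q]}\omega^{[q]}=J^{[q]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $J$ and $u$ as in Theorem \ref{criterion}. Since $R\to S$ is pure, $u\notin JS$. Choose a model so large that, for every $\mu$, the map $R_\mu\to S_\mu$ is defined, $\ba R_\mu\ne0$, the conclusion of Theorem \ref{criterion} holds, and $u\notin JS_\mu$. The last condition can be met by \eqref{noncontainment}, applied to $S$.

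Suppose that $(S_\mu,(\ba S_\mu)^t)$ is sharply $F$-pure. By Lemma \ref{purity}(1), for infinitely many $e$ we have
\[
(\ba S_\mu)^{\lceil t(q-1)\rceil}u^q\not\subseteq(JS_\mu)^{[q]}.
\]
Both sides are extended from $R_\mu$, so
\[
(\ba R_\mu)^{\lceil t(q-1)\rceil}u^q\not\subseteq(JR_\mu)^{[q]}.
\]
By Theorem \ref{criterion}, for each such $e$ there is $f\in(\ba R_\mu)^{\lceil t(q-1)\rceil}$ for which $fF^e\colon R_\mu\to F^e_*R_\mu$ is pure. Thus $(R_\mu,(\ba R_\mu)^t)$ is sharply $F$-pure. By hypothesis, this applies to a dense set of $\mu$.
\end{proof}

\begin{rem}
The proof shows that sharp $F$-purity descends from $S_\mu$ to $R_\mu$ for each general $\mu$. It does not use that $S$ is reduced. The $\Q$-Gorenstein hypothesis serves only to ensure that the modules $\omega^{(q)}$ fall into finitely many isomorphism classes.
\end{rem}

\end{document}
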